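\documentclass[10pt,a4paper]{article}

\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sph}{\mathbb{S}^{n-1}}

\begin{document}

\title{\bfseries The reverse Minkowski-type inequality via triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky and Hug bounded the mixed volume $V(K,M[n-1])$ of two convex bodies in $\R^n$ from above
by the mean width of $K$ and the surface area of $M$. They also found the extremal pairs and proved a
stability estimate. We give a short elementary proof of all three results. It starts from the observation
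that, in any dimension, a convex body of circumradius $R$ contains a possibly degenerate triangle of
perimeter at least $4R$. The same argument improves the stability estimate: if the relative deficit is
$\varepsilon$, then $M$ lies in a slab whose width has the optimal order $\varepsilon^{1/2}$,
in place of $\varepsilon^{1/4}$.

\medskip
\noindent{\em Key words and phrases.} Mixed volume, mean width, circumradius, Linhart's inequality, stability.

\noindent{\em Mathematics Subject Classification.} 52A20, 52A39, 52A40.
\end{abstract}

\section{Introduction}

Let $n\ge 2$, and let $\cK^n$ be the family of nonempty compact convex sets in $\R^n$. For $K,M\in\cK^n$,
the first order growth of the volume $V$ when a small multiple of $K$ is added to $M$ is measured by the mixed volume
$$
V(K,M[n-1])=\frac1n\lim_{t\to0+}\frac{V(M+tK)-V(M)}{t}.
$$
Minkowski's inequality $V(K,M[n-1])^n\ge V(K)V(M)^{n-1}$ estimates it from below. Estimates from above
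involve two other intrinsic volumes. The first, $V_1(K)$, is the mean width of $K$, scaled so that $V_1$ of a segment
is its length. The second, $V_{n-1}(M)$, is half the surface area of $M$. The following theorem is due to Betke and Weil
\cite{BW} for $n=2$ and to B\"or\"oczky and Hug \cite[Theorem~1.2]{BH} in general. Extensions involving
zonoids can be found in \cite{BH2}.

\begin{theorem}\label{main}
All $K,M\in\cK^n$ satisfy
$$
V(K,M[n-1])\le\frac1n\,V_1(K)\,V_{n-1}(M).
$$
Among the pairs with $\dim K\ge1$ and $\dim M\ge n-1$, equality occurs exactly when $K$ is a segment and $M$ lies in a
hyperplane perpendicular to that segment.
\end{theorem}

The second main result of \cite{BH} describes the pairs that are nearly extremal, and we prove it in a stronger form.
We use $R(K)$ for the circumradius, $h_K$ for the support function, $w_K(u)=h_K(u)+h_K(-u)$ for the width,
$B^n$ for the unit ball, and $M|e^\perp$ for the orthogonal projection of $M$ onto $e^\perp$.

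\begin{theorem}\label{stab}
Let $0\le\varepsilon\le\frac1{144}$, and let $K,M\in\cK^n$ satisfy $\dim K\ge1$, $\dim M\ge n-1$ and
$$
V(K,M[n-1])\ge(1-\varepsilon)\,\frac1n\,V_1(K)\,V_{n-1}(M).
$$
Let $S$ be a longest segment in $K$, with direction $e\in\sph$, and let $r$ be the inradius of $M|e^\perp$ within $e^\perp$.
Then $S$ has length at least $(2-432\,\varepsilon^2)R(K)$,
$$
S\subset K\subset S+4R(K)\sqrt{\varepsilon}\,(B^n\cap e^\perp),
$$
and some $v\in\sph$ satisfies
$$
w_M(v)\le5n^3\,r\sqrt{\varepsilon}\qquad\text{and}\qquad\langle e,v\rangle\ge1-17n^4\varepsilon .
$$
\end{theorem}

In \cite[Theorem~1.3]{BH}, the last two error terms have the orders $\varepsilon^{1/4}$ and $\varepsilon^{1/2}$, respectively,
and all constants are allowed to depend on $n$. (The length of $S$ stated there is to be read as a lower bound, as the
case of a segment $K$ shows.) An example at the end of the paper shows that our order for $w_M(v)$ is optimal.

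We follow \cite{BH} in reducing both theorems to a comparison between $V_1(K)$ and $R(K)$. The inequality in part~(i) below
is due to Linhart \cite{Linhart}. Part~(ii) is a dimension-free form of \cite[Theorem~1.4(ii)]{BH}, supplemented by
\eqref{support}.

\begin{theorem}\label{radius}
Let $K\in\cK^n$ and $R=R(K)>0$.
\begin{enumerate}
\item[{\rm(i)}] We have $V_1(K)\ge2R$, and equality characterizes segments.
\item[{\rm(ii)}] Suppose that $V_1(K)\le(2+\eta)R$ with $0\le\eta\le\frac1{48}$. Let $S$ be a longest segment in $K$, with
direction $e\in\sph$. Then $S$ has length at least $(2-48\eta^2)R$, and $K\subset S+R\sqrt{5\eta}\,(B^n\cap e^\perp)$.
If the midpoint of $S$ is the origin, then also
\begin{equation}\label{support}
h_K(u)^2\le R^2\left(\langle u,e\rangle^2+5\eta\right)\qquad\text{for }u\in\sph .
\end{equation}
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{BH}, modelled on Linhart's, compares integrals over spherical Dirichlet--Voronoi cells with
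integrals over caps. Much shorter proofs of the inequality, written for $\R^3$, were given recently by Fogagnolo and Mazzieri
\cite[Proposition~2.5]{FM} and by Li and Li \cite[Lemma~8.2]{LL}. They estimate the integral of the width with the help of the
Cauchy--Schwarz inequality, which in \cite{LL} is applied with weights attached to the points where $K$ touches its circumsphere.
We know of no proof of the stability statements other than the one in \cite{BH}. There, part~(ii) requires a finer dissection of the
cells, and the analysis of $M$ uses John's ellipsoid, repeated Steiner symmetrization and shadow boundaries.

Our proof of (i) needs neither weights nor an estimate of the width in each direction. We pick three contact points and
check in one line that they span a triangle of perimeter at least $4R$. For $n=2$ this reflects the classical fact that an
acute triangle has perimeter greater than four times its circumradius; see \cite{CK} for related covering results on closed curves.
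The point is that three points suffice in every dimension, although the circumball may need $n+1$ points to determine it.
The same triangle gives the equality case and the length estimate in (ii). For the inclusion in (ii) we borrow from \cite{BH} the idea of
considering triangles based on $S$. Retaining the whole ellipsoid that these triangles define gives \eqref{support}, which
is the source of the improved exponents. The body $M$ is then handled by Fubini's theorem.

Section~\ref{secprelim} lists the standard facts that we use. Section~\ref{secradius} deals with Theorem~\ref{radius}, and
Section~\ref{secmain} with Theorems~\ref{main} and~\ref{stab}.

\section{Preliminaries}\label{secprelim}

Our general reference is \cite{S14}. Square brackets denote convex hulls, $o$ is the origin, and $\cH^{n-1}$ is the
$(n-1)$-dimensional Hausdorff measure.

In every direction, the width of a possibly degenerate triangle is half the sum of the widths of its sides. Hence $V_1$ of a
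triangle is half its perimeter. Since $V_1$ is monotone under inclusion,
\begin{equation}\label{perimeter}
\|x-y\|+\|y-z\|+\|z-x\|\le2V_1(K)\qquad\text{for }x,y,z\in K .
\end{equation}

For $\dim M\ge n-1$, let $\mu_M$ be the surface area measure of $M$ divided by its total mass $2V_{n-1}(M)>0$.
This is a probability measure on $\sph$, and for $K\in\cK^n$ and $z\in\sph$ we have
\begin{align}
nV(K,M[n-1])&=2V_{n-1}(M)\int h_K\,d\mu_M,\label{mixed}\\
\cH^{n-1}(M|z^\perp)&=V_{n-1}(M)\int|\langle u,z\rangle|\,\mu_M(du).\label{proj}
\end{align}
The integral in \eqref{mixed} does not change when $K$ is translated, and for $K=M$ the left side is $nV(M)$.
If $\dim M=n-1$, then $\mu_M$ is carried by the two unit normals of $M$. If $\dim M\le n-2$, then
$V(K,M[n-1])=V_{n-1}(M)=0$.

Finally, if $\dim M=n$ and the centroid of $M$ is $o$, then $-M\subset nM$ by a classical result of Minkowski
(see \cite[Section~2.3]{S14}). Equivalently,
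\begin{equation}\label{centroid}
w_M(u)\le(n+1)\,h_M(u)\qquad\text{for }u\in\sph .
\end{equation}

\section{Proof of Theorem~\ref{radius}}\label{secradius}

\begin{lemma}\label{triangle}
If $B^n$ is the circumball of $K\in\cK^n$, then there are $a,b,c\in K$ such that the distances
$\ell=\|a-b\|$, $\alpha=\|c-a\|$ and $\beta=\|c-b\|$ satisfy
$$
\alpha,\beta\le\ell\qquad\text{and}\qquad\alpha^2+\beta^2\ge4 .
$$
\end{lemma}

\begin{proof}
Let $T=K\cap\sph$. We recall why, for every $z\in\R^n$, some $c\in T$ satisfies $\langle c,z\rangle\le0$.
For $t>0$, the minimality of $B^n$ provides $x_t\in K$ with $\|x_t-tz\|\ge1\ge\|x_t\|$. Thus
$2\langle x_t,z\rangle\le t\|z\|^2$, and any accumulation point of $x_t$ as $t\to0+$ serves as $c$.

Now choose $a,b\in T$ as far apart as possible, and then $c\in T$ with $\langle c,a+b\rangle\le0$. Then
$\alpha,\beta\le\ell$ and $\alpha^2+\beta^2=4-2\langle c,a+b\rangle\ge4$.
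\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
Scale and translate $K$ so that its circumball is $B^n$, and use the notation of Lemma~\ref{triangle}.
Note that $\sqrt2\le\ell\le2$.

(i) Since $\ell(\alpha+\beta)\ge\alpha^2+\beta^2\ge4$, inequality \eqref{perimeter} gives
$$
2V_1(K)\ge\ell+\alpha+\beta\ge\ell+\frac4\ell\ge4 .
$$
If $V_1(K)=2$, then $\ell=2$. By \eqref{perimeter}, every $x\in K$ then satisfies $\|x-a\|+\|x-b\|\le2=\|a-b\|$, so
$K=[a,b]$. Conversely, a segment of circumradius $1$ has length $2$.

\medskip

(ii) Put $q=\sqrt{4-\ell^2}\le\sqrt2$. We have $\alpha+\beta-\ell\ge0$ and
$$
(\alpha+\beta-\ell)^2=\alpha^2+\beta^2-\ell^2+2(\ell-\alpha)(\ell-\beta)\ge q^2 ,
$$
so \eqref{perimeter} yields $V_1(K)\ge\ell+q/2$. On the other hand,
$$
2-\ell=\frac{q^2}{2+\ell}\le\frac{\sqrt2}{2+\sqrt2}\,q\le\frac5{12}\,q .
$$
Together these give $\eta\ge V_1(K)-2\ge q/12$. The length $D$ of $S$ therefore satisfies
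$$
2-D\le2-\ell\le q^2/3\le48\eta^2 .
$$

Next, translate $K$ so that $S=[-\frac D2e,\frac D2e]$. By \eqref{perimeter}, every $x\in K$ satisfies
$$
\left\|x-\tfrac D2e\right\|+\left\|x+\tfrac D2e\right\|\le2V_1(K)-D .
$$
This inequality describes a possibly degenerate ellipsoid of revolution $E$ whose foci are the endpoints of $S$. Its semi-axis in
direction $e$ is $V_1(K)-\frac D2$, and its other semi-axes are equal to $\rho$, where
$$
\rho^2=\left(V_1(K)-\tfrac D2\right)^2-\left(\tfrac D2\right)^2=V_1(K)\,(V_1(K)-D)\le(2+\eta)(\eta+48\eta^2)\le5\eta .
$$
As $o\in K\subset E$ and $D\le2$, we obtain
$$
h_K(u)^2\le h_E(u)^2=\left(\tfrac D2\right)^2\langle u,e\rangle^2+\rho^2\le\langle u,e\rangle^2+5\eta\qquad\text{for }u\in\sph,
$$
which is \eqref{support}. Finally, every $x\in K$ is within distance $\rho$ of the line $\R e$, and
$|\langle x,e\rangle|\le\frac D2$ because $\|x\pm\frac D2e\|\le D$. Hence $K\subset S+\rho\,(B^n\cap e^\perp)$.
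\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{stab}}\label{secmain}

The first deduction is the one used in \cite{BH}.

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides vanish if $\dim K=0$ or $\dim M\le n-2$, so we exclude these cases. Place the circumcentre of $K$ at $o$.
Then $h_K\le R(K)$ on $\sph$, and Theorem~\ref{radius}(i) gives
\begin{equation}\label{chain}
\int h_K\,d\mu_M\le R(K)\le\frac12V_1(K).
\end{equation}
By \eqref{mixed}, this is the asserted inequality.

Equality on the right of \eqref{chain} means that $K$ is a segment, say with direction $e\in\sph$. In that case
$h_K(u)=R(K)|\langle u,e\rangle|$, so equality on the left means that $\mu_M$ is carried by $\{e,-e\}$. This holds if $M$ lies in a
hyperplane perpendicular to $e$. Conversely, if it holds, then \eqref{proj} gives $\cH^{n-1}(M|z^\perp)=0$ for unit vectors
$z\perp e$. Hence $\dim M=n-1$, and the normals of $M$ are $\pm e$.
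\end{proof}

For stability we need to know that $M$ is flat when most of its normals are close to $\pm e$. The next statement takes the place of
\cite[Proposition~4.1]{BH}.

\begin{proposition}\label{flat}
Let $M\in\cK^n$ with $\dim M\ge n-1$, let $e\in\sph$, and let $r$ be the inradius of $M|e^\perp$ within $e^\perp$. Put
$$
\sigma=\left(\int\left(1-\langle u,e\rangle^2\right)\mu_M(du)\right)^{1/2},\qquad k=\frac{n(n+1)}2 .
$$
If $v$ minimizes $w_M$ on $\sph$, then
$$
1-\langle e,v\rangle^2\le k^2\sigma^2\qquad\text{and}\qquad w_M(v)\le(n+1)k\,\sigma r .
$$
\end{proposition}

\begin{proof}
If $\dim M=n-1$, then $w_M(v)=0$ and $\sigma^2=1-\langle e,v\rangle^2$. So let $\dim M=n$, with centroid $o$.
By \eqref{centroid}, $h_M\ge w_M(v)/(n+1)$ on $\sph$. Hence \eqref{mixed} with $K=M$ gives
$$
w_M(v)\,V_{n-1}(M)\le k\,V(M).
$$
Let $y,z\in\sph$ with $z\perp e$. A chord of $M$ parallel to $z$ and of length $\lambda$ satisfies
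$\lambda|\langle y,z\rangle|\le w_M(y)$. Thus Fubini's theorem gives the first inequality in
$$
|\langle y,z\rangle|\,V(M)\le w_M(y)\,\cH^{n-1}(M|z^\perp)\le w_M(y)\,\sigma\,V_{n-1}(M).
$$
The second follows from \eqref{proj}, the Cauchy--Schwarz inequality and $\langle u,z\rangle^2\le1-\langle u,e\rangle^2$.
Combining the two displays, we get
\begin{equation}\label{key}
|\langle y,z\rangle|\,w_M(v)\le k\sigma\,w_M(y).
\end{equation}

For $y=v$, this says that $|\langle v,z\rangle|\le k\sigma$ for all unit vectors $z\perp e$, which is the first assertion.
For $y=z$, \eqref{key} and \eqref{centroid} give $w_M(v)\le(n+1)k\sigma\,h_M(z)$. The minimum of $h_M(z)$ over unit vectors
$z\perp e$ is the radius of the largest $(n-1)$-ball centred at $o$ in $M|e^\perp$, and so it is at most $r$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
We may assume that $R(K)=1$ and that the midpoint of $S$ is $o$. By \eqref{mixed}, the hypothesis and \eqref{chain}, whose terms
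are translation invariant,
$$
1-\varepsilon\le(1-\varepsilon)\,\frac12V_1(K)\le\int h_K\,d\mu_M\le1 .
$$
In particular, $V_1(K)\le2/(1-\varepsilon)\le2+3\varepsilon$. Theorem~\ref{radius}(ii) with $\eta=3\varepsilon$ now gives the
assertions about $K$. Moreover, with $\sigma$ as in Proposition~\ref{flat}, the Cauchy--Schwarz inequality and \eqref{support} show that
$$
1-2\varepsilon\le\left(\int h_K\,d\mu_M\right)^2\le\int h_K^2\,d\mu_M\le1-\sigma^2+15\varepsilon ,
$$
so $\sigma^2\le17\varepsilon$. Let $v$ minimize $w_M$ on $\sph$, with the sign chosen so that $\langle e,v\rangle\ge0$.
Since $k\le n^2$ and $(n+1)k\le\frac98n^3$, Proposition~\ref{flat} yields
\[
1-\langle e,v\rangle\le1-\langle e,v\rangle^2\le17n^4\varepsilon
\qquad\text{and}\qquad
w_M(v)\le\tfrac98\sqrt{17}\,n^3r\sqrt\varepsilon\le5n^3r\sqrt\varepsilon .\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The order $\sqrt\varepsilon$ of the bound for $w_M(v)$ cannot be improved. Take $K=[-e,e]$, and let $M$ be the
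double cone with base $B^n\cap e^\perp$ and apices $\pm te$, where $t>0$ is small. Then $r=1$, and
$|\langle u,e\rangle|=(1+t^2)^{-1/2}$ for $\mu_M$-almost all $u$. Hence the hypothesis of Theorem~\ref{stab} holds with
$\varepsilon=1-(1+t^2)^{-1/2}$. But $M$ contains a ball of radius $t(1+t^2)^{-1/2}=\sqrt{2\varepsilon-\varepsilon^2}$, so
$w_M(v)\ge2\sqrt\varepsilon$ for every $v\in\sph$.

\end{document}
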